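# Local inverse scattering at fixed energy in asymptotically hyperbolic manifolds without spherical symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Daudé, Gobin and Nicoleau showed that two spherically symmetric asymptotically hyperbolic manifolds agree down to conformal depth $B$ exactly when their reflection coefficients for massless Dirac waves, at one non-zero energy, differ by $O(e^{-2nB})$. We prove this equivalence without spherical symmetry, for metrics $c^2(dX^2+d\omega^2)$ whose conformal factor depends on all three variables. If one metric is symmetric, the condition is that the $(m,n)$ block of the difference of the reflection operators be $O(e^{-(m+n)B})$. If neither is symmetric, the exponential is replaced by the size of the scattering solutions at depth $B$. No depth is lost, and no analyticity, smallness or additional smoothness is required.

## 1. Introduction and statement of the results

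This paper removes the spherical symmetry from the local uniqueness theorem of Borg–Marchenko type obtained in [DGN]. We work on
$$\Sigma=(0,A)_X\times\mathbb S^2_\omega,\qquad \sigma=c(X,\omega)^2\,(dX^2+d\omega^2),$$
where $c\in C^2(\Sigma)$ is positive and, for some constants $\kappa_->0>\kappa_+$,
$$c-\frac1{\kappa_-X}+\frac1{\kappa_+(A-X)}\in W^{1,\infty}(\Sigma).\tag{1.1}$$
We call $(\Sigma,\sigma)$ a conformally cylindrical asymptotically hyperbolic manifold (CCAHM). Every spherically symmetric asymptotically hyperbolic manifold (SSAHM) in the sense of [DGN] is a CCAHM, with $X$ its Liouville variable. Function spaces on $\Sigma$ refer to the metric $dX^2+d\omega^2$.

Fix a real energy $\lambda\neq0$. Once the spinor is multiplied by $c$, the stationary massless Dirac equation becomes
$$Pu:=(\Gamma^1D_X+\mathbb D_{\mathbb S^2}-V)u=0,\qquad V=\lambda c .\tag{1.2}$$
Here $\Gamma^1=\mathrm{diag}(1,-1)$, and the Dirac operator $\mathbb D_{\mathbb S^2}$ of the sphere anticommutes with $\Gamma^1$. The eigenvalues of $|\mathbb D_{\mathbb S^2}|$ are the angular momenta $n\geq1$. We denote the spectral projections by $\pi_n$.

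Choose a smooth function $\mathsf x(X)$ with $\mathsf x'>0$, equal to $\kappa_-^{-1}\log X+\beta$ near $0$ and to $\kappa_+^{-1}\log(A-X)$ near $A$. The real number $\beta$ fixes the origin of the radial coordinate and is part of the data. Put $\hat u=e^{-i\lambda\mathsf x\Gamma^1}u$. For $f\in H^{1/2}(\mathbb S^2)$, equation (1.2) has unique solutions $u_f^\pm$ with the boundary values
$$u_f^+:\quad \hat u_1(0)=f,\ \ \hat u_2(A)=0;\qquad\qquad u_f^-:\quad \hat u_2(0)=f,\ \ \hat u_1(A)=0 .$$
The reflection operator $L=L(\lambda)$ sends $f$ to the value $\hat u_2(0)$ for $u=u_f^+$. It is a contraction on $L^2(\mathbb S^2)$. On a SSAHM it is diagonal, and its entries are the reflection coefficients $L(\lambda,n)$.

Consider two manifolds and a number $0<B<\min(A,\tilde A)$. The property to be characterized is
$$c=\tilde c\ \text{ on }(0,B]\times\mathbb S^2,\qquad \beta-\tilde\beta\in\tfrac\pi\lambda\mathbb Z.\tag{1.3}$$
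In this notation, the main result of [DGN] reads as follows.

**Theorem 1.1** ([DGN], Theorem 1.3). *For two SSAHM, (1.3) holds if and only if $L(\lambda,n)-\tilde L(\lambda,n)=O(e^{-2nB})$.*

This is modelled on the one-dimensional theorems of [Si, GS, Be]. Analogues were later found for radial Schrödinger operators [DN] and for the Steklov problem on warped products [DKN2]; see also [DEHKN]. They all rely on separation of variables. So do the global fixed energy results for Liouville surfaces [DKN1] and Stäckel manifolds [Go]. For scalar waves on general asymptotically hyperbolic manifolds, one energy gives the Taylor series of the metric at infinity [JSB], and all energies give the metric [SB].

The Calderón problem with local data was recently solved in [O1, O2]; see [CFKU, FK] for extensions and other proofs. These works assume that the two sets of data are equal, and they treat Laplace type operators with coefficients bounded up to the boundary. Here the data differ, the potential is singular at the boundary, and the exact depth of coincidence has to be found.

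In our first result the unknown manifold has no symmetry.

**Theorem 1.2.** *Let $(\Sigma,\sigma)$ be a SSAHM and $(\tilde\Sigma,\tilde\sigma)$ any CCAHM. Let $\lambda\ne0$ and $0<B<\min(A,\tilde A)$. Then (1.3) is equivalent to each of the following conditions:*
$$\|\pi_m(L-\tilde L)\pi_n\|\le Ce^{-(m+n)B}\quad\text{for all } m,n\geq1,\tag{1.4}$$
$$e^{B|\mathbb D_{\mathbb S^2}|}(L-\tilde L)e^{B|\mathbb D_{\mathbb S^2}|}\ \text{ is bounded on }L^2(\mathbb S^2).\tag{1.5}$$

When $\tilde\sigma$ is also a SSAHM, only the blocks $m=n$ remain, and we recover Theorem 1.1.

The factor $e^{-nB}$ is the size at depth $B$ of a wave of angular momentum $n$ on a symmetric manifold. With this reading, the symmetry can be removed from both manifolds.

**Theorem 1.3.** *Let $(\Sigma,\sigma)$ and $(\tilde\Sigma,\tilde\sigma)$ be any two CCAHM. Let $\lambda\neq0$ and $0<B<\min(A,\tilde A)$. Then (i) and (ii) are equivalent:*

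*(i) There is $C$ such that, for all $f,f'\in H^{1/2}(\mathbb S^2)$,*
$$|\langle(L-\tilde L)f,f'\rangle|\le C\,\|u_f^+(B)\|_{L^2(\mathbb S^2)}\,\|u_{f'}^-(B)\|_{L^2(\mathbb S^2)}.$$

*(ii) Property (1.3) holds.*

The norms in (i) involve only the reference metric $\sigma$. The change of variable $X\mapsto A-X$ gives the corresponding results at the right end. We also obtain a global statement.

**Corollary 1.4.** *If (i) holds for every $B<\min(A,\tilde A)$, in particular if $L=\tilde L$, then $A=\tilde A$ and $\sigma=\tilde\sigma$.*

*Proof.* The two factors agree for $X<\min(A,\tilde A)$, and each blows up only at its own ends. ∎

Our metrics all lie in the conformal class of a round cylinder. We do not prove the analogous statement for metrics that are not conformally related.

The Complex Angular Momentum method is no longer available. Instead we transfer solutions from one manifold to the other and show that the transfer is the identity. The idea of representing such a transfer by densities on shrinking spheres of log-concave radius, and of estimating these densities by spherical harmonics, is due to [O1]; see the account in [CFKU, Section 1.4]. What we add is the reduction of (i) to an operator identity valid at every depth below $B$, the construction of the transfer from the singular boundary, and an estimate for the Dirac system that is uniform up to that boundary. No result of [O1, O2, CFKU, FK] is used in the proofs.

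Sections 2 and 3 describe the model and its stationary scattering. Section 4 derives the theorems from a local proposition, which is proved in Section 5. Section 6 gives an application to black holes. The appendices contain the Carleman estimates and the estimate for the densities.

## 2. The model

A SSAHM is $\mathbb R_x\times\mathbb S^2$ with a metric $dx^2+a(x)^{-2}d\omega^2$, where $a\in C^2$ is positive and
$$a=a_\pm e^{\kappa_\pm x}+O(e^{3\kappa_\pm x}),\qquad a'=a_\pm\kappa_\pm e^{\kappa_\pm x}+O(e^{3\kappa_\pm x}),\qquad x\to\pm\infty .$$
Put $X=\int_{-\infty}^xa$ and $c=1/a$. As $X\to0$,
$$c=\frac1{\kappa_-X}+O(X),\qquad \partial_Xc=-\frac{a'}{a^3}=-\frac1{\kappa_-X^2}+O(1).$$
The right end is similar, so (1.1) holds. Also $x-\mathsf x\to0$ at the left end if $\beta=\kappa_-^{-1}\log(\kappa_-/a_-)$.

The Dirac operator is conformally covariant. Let $\Theta$ be an orientation preserving conformal map with dilation factor $|\Theta'|$. Spinors are pulled back by composing with $\Theta$ and multiplying by $|\Theta'|$ and by a smooth unitary matrix. This replaces $V$ by $|\Theta'|\,V\circ\Theta$ and preserves the pairing $\langle Pu,v\rangle$.

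We use two charts. For $0\le X_0<A$, the variable $y=e^{X_0-X}\omega$ identifies $\{X>X_0\}$ with a suitably oriented shell in the unit ball of $\mathbb R^3$. The operator becomes $D-V$, where $D=-i\sum\Gamma^j\partial_j$ is the flat Dirac operator. Near the unit sphere the new potential satisfies
$$V-\mu/d\in W^{1,\infty},\qquad d=1-|y|,\tag{2.1}$$
with $\mu=\lambda/\kappa_-$ if $X_0=0$ and $\mu=0$ if $X_0>0$.

Next, a Möbius map from $\mathbb R^3_+=\{x_3>0\}$ onto the ball pulls the potential $2/(1-|y|^2)$ back to $1/x_3$. In this chart $V-\mu/x_3$ is locally Lipschitz up to the boundary. We write $\mathbb B(y,r)$ for Euclidean balls.

## 3. The stationary scattering

Let $\mathcal E=\{u:\hat u\in H^1(\Sigma)\}$. By (1.1), $P:\mathcal E\to L^2$ is bounded, and
$$\langle Pu,v\rangle-\langle u,Pv\rangle=-i\big[\langle\Gamma^1\hat u,\hat v\rangle_{L^2(\mathbb S^2)}\big]_0^A.\tag{3.1}$$
If $\hat u(0)=0$, Hardy's inequality shows that $u$ itself is $H^1$ near $X=0$, with zero trace.

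**Proposition 3.1.** *The maps $u\mapsto(Pu,\hat u_1(0),\hat u_2(A))$ and $u\mapsto(Pu,\hat u_2(0),\hat u_1(A))$ are isomorphisms from $\mathcal E$ onto $L^2\times H^{1/2}\times H^{1/2}$.*

*Proof.* We treat the first map. After lifting the traces, we may assume $\hat u_1(0)=\hat u_2(A)=0$. With $h=Pu$, (3.1) gives
$$\|\hat u(0)\|^2+\|\hat u(A)\|^2\le2\|h\|\|u\|.\tag{3.2}$$

Consider first the operator $P_0$ of the SSAHM $c_0=\mathsf x'$. At angular momentum $n$, the equation for $\hat u$ is an ordinary differential system with bounded coefficients. Its boundary problem is uniquely solvable by (3.2).

Let $I$ be the set of points within $2K/n$ of an end. Gronwall's lemma and (3.2) give
$$n^2\|u\|_I^2\le C_K(n\|h\|\|u\|+\|h\|^2).$$
Let $\chi$ vanish within $K/n$ of the ends and equal $1$ off $I$. The free operator is bounded below by $n$ on compactly supported functions. So for large $n$,
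$$n\|\chi u\|\le\|h\|+CK^{-1}n\|\chi u\|+Cn\|u\|_I.$$
Taking $K$ large gives $n\|u\|\le C\|h\|$, which proves the result for $P_0$.

The difference $P-P_0$ is compact from $\mathcal E$ to $L^2$, so the problem for $P$ has index zero. Its kernel is trivial by (3.2) and unique continuation (Corollary A.3). ∎

Let $\mathcal G^+,\mathcal G^-:L^2\to\mathcal E$ solve these two problems with zero boundary data. By (3.1),
$$\langle(\widehat{\mathcal G^+h})_2(0),f\rangle=i\langle h,u_f^-\rangle,\qquad \langle(\widehat{\mathcal G^-h})_1(0),f\rangle=-i\langle h,u_f^+\rangle.\tag{3.3}$$
The time reversal $(u_1,u_2)\mapsto(\bar u_2,-\bar u_1)$ commutes with $P$ and sends $u_f^+$ to $u^-_{-\bar f}$.

We recall three facts on a SSAHM from [DGN, Theorem 3.6]. Let $(f_1,f_3)$ be the Jost solution of angular momentum $n$ that behaves like $(e^{i\lambda x},0)$ at the right end, and let $T(\lambda,n)$ be the transmission coefficient. Then
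$$|f_1(B)|\asymp e^{n(A-B)},\qquad |T(\lambda,n)|\asymp e^{-nA},\qquad L(\lambda,n)=\gamma(\mu)e^{2i\lambda\beta}n^{-2i\mu}+o(1).$$
Here $\mu=\lambda/\kappa_-$, and $\gamma(\mu)$ has modulus one and depends only on $\mu$.

At angular momentum $n$, $u_f^+$ has the radial profile $T(\lambda,n)(f_1,f_3)$, and $|f_1|^2-|f_3|^2=1$. Using time reversal for $u_f^-$, we obtain
$$\|u_f^\pm(B)\|\asymp\|e^{-B|\mathbb D_{\mathbb S^2}|}f\|\qquad\text{on a SSAHM}.\tag{3.4}$$

**Lemma 3.2.** *On any CCAHM, let $Y_n^1,Y_n^2$ be the normalized components of a generalized spherical harmonic of angular momentum $n$. As $n\to\infty$,*
$$\langle LY^1_n,Y^2_n\rangle=\gamma(\mu)e^{2i\lambda\beta}n^{-2i\mu}+o(1),\qquad \|u^+_{Y_n^1}(B)\|+\|u^-_{Y_n^2}(B)\|\to0.$$

*Proof.* The corresponding solutions $u^0$ for $P_0$ satisfy $\|u^0\|_{L^2}\le Cn^{-1}\|u^0\|_{\mathcal E}\le Cn^{-1/2}$. Hence $u-u^0=\mathcal G^\pm(P_0-P)u^0$ tends to zero in $\mathcal E$. Take traces and apply the preceding facts to $P_0$. ∎

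## 4. Proofs of the local inverse scattering results

The main step is the following proposition, proved in Section 5.

**Proposition 4.1.** *Let $\Omega=\{0<d<d_0\}\subset\mathbb R^3$. Let $P_j=D-V_j$, $j=1,2$, where $V_j\in C^2(\Omega)$ are real and satisfy (2.1) with the same $\mu$. Put $q=V_1-V_2$. Suppose that there are bounded operators $E_1,E_2:L^2(\Omega)\to H^1(\Omega)$, whose values have zero trace on the unit sphere, such that*
$$q=P_2E_2+(P_1E_1)^*\quad\text{on }L^2(\Omega).\tag{4.1}$$
*Then $q=0$ near the unit sphere.*

Identity (4.1) is preserved by the changes of chart of Section 2, since it involves only pairings of the form $\langle Pu,v\rangle$.

### 4.1. Proof of Theorem 1.3, (i) ⇒ (ii)

By (i) and Lemma 3.2,
$$\gamma(\mu)e^{2i\lambda\beta}n^{-2i\mu}-\gamma(\tilde\mu)e^{2i\lambda\tilde\beta}n^{-2i\tilde\mu}\to0.$$
Comparing $n$ with $kn$ gives $k^{2i(\mu-\tilde\mu)}=1$ for every integer $k\ge1$. Hence $\mu=\tilde\mu$, and then $\beta-\tilde\beta\in\frac\pi\lambda\mathbb Z$. Such a shift of $\tilde\beta$ does not change $\tilde L$, so we may take $\beta=\tilde\beta$.

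Let $X_0\in[0,B]$ be maximal such that $c=\tilde c$ for $X\le X_0$, and suppose $X_0<B$. Choose $X_0<B_1<B<B_2<\min(A,\tilde A)$ and set
$$\Omega=\{X_0<X<B_1\},\qquad\Omega'=\{X_0<X<B_2\},\qquad P_1=\tilde P,\quad P_2=P.$$
The function $q=\tilde V-V$ is bounded for $X<B_2$. Let $\chi(X)$ equal $1$ for $X\le B$ and vanish for $X\geq B_2$.

For $u=\tilde u_f^+$, put $h=P(\chi u)=\chi qu+[P,\chi]u$. Then
$$\|h\|\le C\|u\|_{\Omega'},\qquad \mathcal G^+h=\chi u-u_f^+ .$$
With interior regularity for $u$, this gives $\|u_f^+(B)\|\le C\|u\|_{\Omega'}$. By (3.3), (i) and interior regularity for $u^-_{f'}$,
$$|\langle h,u_{f'}^-\rangle|=|\langle(\tilde L-L)f,f'\rangle|\le C\|u\|_{\Omega'}\|u_{f'}^-\|_{\Omega'\setminus\Omega}.$$
The Riesz theorem provides $h'\in L^2(\Omega'\setminus\Omega)$, linear in $u$, such that $\|h'\|\le C\|u\|_{\Omega'}$ and $h-h'$ is orthogonal to every $u_{f'}^-$.

Put $Su=\mathcal G^+(h-h')$. By (3.3), its full trace at $X=0$ vanishes. It satisfies $PSu=qu$ for $X<B_1$, so it vanishes for $X<X_0$ by unique continuation.

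Let $\Pi$ be the orthogonal projection of $L^2(\Omega')$ onto the closure of the solutions $\tilde u_f^+$. The operator $S$ extends continuously to this closure. Extending functions by zero, define
$$E_2=S\Pi,\qquad E_1=\tilde{\mathcal G}^-(1-\Pi)q.$$
By the second formula in (3.3), the values of $E_1$ also have zero trace at $X=0$. They too vanish for $X<X_0$.

On $\Omega$ we have $P_2E_2=q\Pi$ and $P_1E_1=(1-\Pi)q$, which gives (4.1). Proposition 4.1 shows that $c=\tilde c$ slightly beyond $X_0$. This contradiction proves $X_0=B$. ∎

### 4.2. Proof of Theorem 1.3, (ii) ⇒ (i)

Again take $\beta=\tilde\beta$. The spinor $w=\tilde u_f^+-\mathbf 1_{X<B}u_f^+$ solves $\tilde Pw=0$ away from $X=B$, where it has the jump $J=u_f^+(B)$.

The operator $\mathsf A=i\Gamma^1\mathbb D_{\mathbb S^2}$ is selfadjoint and invertible. The function
$$w_0=\pm e^{-(X-B)\mathsf A}\,\mathbf 1_{\pm\mathsf A>0}\,J\qquad\text{for }\pm(X-B)>0$$
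solves the free equation with the same jump, and $\|w_0(X)\|\le\|J\|$.

Let $\chi\in C_0^\infty(0,\tilde A)$ equal $1$ near $B$. Then $w-\chi w_0=\tilde{\mathcal G}^+h$ with $\|h\|\le C\|J\|$. Hence $\|w(B-)\|\le C\|J\|$. Green's formula on $(0,B)$ gives
$$\langle(L-\tilde L)f,f'\rangle=\langle\Gamma^1w(B-),u_{f'}^-(B)\rangle,$$
and (i) follows. ∎

### 4.3. Proof of Theorem 1.2

By (3.4), condition (i) of Theorem 1.3 is (1.5), which implies (1.4). Conversely, summing over the blocks shows that (1.4) implies (1.5) with any $B'<B$ in place of $B$. Theorem 1.3 and continuity then give (1.3). ∎

**Remark 4.2.** Time reversal and (3.1) give $\overline{Lf}=-L^*\bar f$. So the blocks $(m,n)$ and $(n,m)$ of $L-\tilde L$ have the same norm. The hypothesis used in [DGN, Appendix A], that $e^{2B|\mathbb D_{\mathbb S^2}|}(L-\tilde L)$ is bounded, therefore implies (1.4).

## 5. Proof of the local proposition

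### 5.1. Carriers

Let $G$ be $\Omega$, a half-ball in a half-space chart, or a ball compactly contained in $\Omega$. By the *outer boundary* we mean the unit sphere or its image $\{x_3=0\}$. Write $\mathcal S(G)=\{u\in L^2(G):P_1u=0\}$.

Lemma A.1 and a partition of unity give $\|w\|_{H^1}\le C(\|P_1w\|+\|w\|)$ on $H_0^1(G)$. Thus $P_1$ has closed range there, and
$$\mathcal S(G)^\perp=P_1H_0^1(G).\tag{5.1}$$
We say that a linear map $\ell$ on $\mathcal S(G)$ is *carried by* a set $K$ if $\|\ell u\|\le C\|u\|_{L^2(K)}$.

**Lemma 5.1.** *Let $G$ be $\Omega$ or a half-ball. Let $G'$ be its intersection with an open ball that meets the outer boundary. Let $K\subset G'$ be a closed ball with $G'\setminus K$ connected. Then a functional carried both by $K$ and by $G\setminus G'$ is zero. Moreover, $\mathcal S(G)$ is dense in $\mathcal S(\mathring K)$.*

*Proof.* Represent the functional by $h\in L^2(K)$ and by $h'\in L^2(G\setminus G')$. By (5.1), $h-h'=P_1w$ with $w\in H_0^1(G)$. Unique continuation gives $w=0$ on $G'\setminus K$. So $h\in P_1H_0^1(\mathring K)$, and $h$ is orthogonal to all of $\mathcal S(\mathring K)$. The case $h'=0$ gives the density. ∎

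We call a continuous function $\phi$ on $\bar G$ *admissible* for $P$ if, for some $m$ and all large $\tau$,
$$\|e^{\tau\phi}(|w|+|\nabla w|)\|\le C\tau^m\|e^{\tau\phi}Pw\|,\qquad w\in H_0^1(G).$$
By Lemma A.2, pseudoconvex functions are admissible. The next lemma is a form of Hartogs' continuation argument.

**Lemma 5.2.** *Let $\mathbb B''\Subset\mathbb B'$ be balls and $G'=G\cap\mathbb B'$. Let $F$ be a Möbius map, smooth on $\bar G$, with $F(G')$ convex. Let $0<r<r'$, and suppose that $K=\{|F-z_0|\le r'\}$ lies in $G\cap\mathbb B''$. For $\nu\in\mathbb S^2$ put*
$$O_\nu=\{x\in G':\nu\cdot(F(x)-z_0)>r\},$$
*and assume that each $O_\nu$ contains a one-sided neighbourhood of a smooth point of $\partial G$.*

*Let $\ell$ be a functional on $\mathcal S(G)$. Assume that for each $\nu$ there is a weight $\phi_\nu$, admissible for $P_1$, such that*
$$\inf_{O_\nu}\phi_\nu>0,\qquad|\ell(u)|\le C\tau^m\|e^{-\tau\phi_\nu}u\|\quad\text{for large }\tau .$$
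*Then $\ell=\ell_1+\ell_2$, with $\ell_1$ carried by $K$ and $\ell_2$ carried by $G\setminus\mathbb B''$. The bound for $\ell_1$ depends only on the geometry, the weights and the constants in these estimates.*

*Proof.* Represent $\ell$ by some $h\in L^2(G)$. By Hahn–Banach, it is also represented by $h_\tau^\nu$ with $\|e^{\tau\phi_\nu}h^\nu_\tau\|\le C\tau^m$. By (5.1), $h-h_\tau^\nu=P_1w_\tau^\nu$ with $w_\tau^\nu\in H_0^1(G)$.

Admissibility bounds the weighted $H^1$ norm of $w_{\tau+1}^\nu-w_\tau^\nu$ by a power of $\tau$. So along the integers $w_\tau^\nu$ converges geometrically in $H^1(O_\nu)$. The limit $w^\nu$ solves $P_1w^\nu=h$ and has zero trace on $\partial G$.

If $\nu'$ is close to $\nu$, then $O_\nu\cap O_{\nu'}$ is connected and reaches $\partial G$. Hence $w^\nu=w^{\nu'}$ there, by unique continuation. For fixed $x$, the set of $\nu$ with $x\in O_\nu$ is a spherical cap, so it is connected. The $w^\nu$ therefore define a single function $w$ on $G'\cap\{|F-z_0|>r\}$.

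Take $\chi\in C_0^\infty(\mathbb B')$ vanishing near $\{|F-z_0|\le r\}$ and equal to $1$ on $\mathbb B''\setminus K$. Finitely many $O_\nu$ cover its support in $G$, so $\chi w\in H_0^1(G)$ with controlled norm. The function $h-P_1(\chi w)$ represents $\ell$ and vanishes on $\mathbb B''\setminus K$. ∎

### 5.2. The transfer operator

**Lemma 5.3.** *There is a linear map $\mathcal T$ on $\mathcal S(\Omega)$, with values in spinors on a thinner collar, such that $P_2\mathcal Tu=qu$. For every $\eta>0$ there are $\eta',C>0$ such that*
$$\|\mathcal Tu\|_{\mathbb B(y_0,\eta'\delta)}\le C\delta\,\|u\|_{\mathbb B(y_0,\eta\delta)}\tag{5.2}$$
*whenever $\delta=d(y_0)$ is small enough.*

*Proof.* **Localization.** Fix $0<\alpha\le10^{-3}$, and put $R=2^{1/\alpha}$ and $G=\mathbb R^3_+\cap\mathbb B(0,2R)$. Write $y_0=(1-\delta)p$. Use a half-space chart $\Theta$ sending $0,e_3,\infty$ to $p,y_0,-p$. For small $\delta$, the map $(\Theta-p)/\delta$ is close to an isometry on $\bar G$.

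In this chart, $V_j-\mu/x_3$ and $q$ are $O(\delta)$ in $W^{1,\infty}(G)$. By scaling and Poincaré's inequality, the operators $E_j$ have norm $O(\delta)$ from $L^2(G)$ to $H^1(G)$. All constants below are independent of $y_0$.

Let $\chi\in C_0^\infty(\mathbb B(0,2R))$ equal $1$ on $\mathbb B(0,R)$, and put $E=\chi E_2\chi$. For $u\in\mathcal S(G)$, (4.1) and (5.1) give
$$P_2Eu=\chi^2qu+[D,\chi]E_2\chi u+([D,\chi]E_1\chi)^*u.\tag{5.3}$$
The second term is supported in $\{|x|\ge R\}$. The third depends only on the values of $u$ there.

**Weights.** The map $F(x)=(x+e_3)/|x+e_3|^2$ sends $\mathbb R^3_+$ onto $\mathbb B(z_0,\frac12)$, where $z_0=F(e_3)=e_3/2$. Put
$$\phi_\nu^0=\nu\cdot(F-z_0)+2(|F|^\alpha-1).$$
As a function of $F$, its Hessian has eigenvalues proportional to $(\alpha-1,1,1)$. It is therefore pseudoconvex except at its critical point $F=-t\nu$, where $t>0$ depends only on $\alpha$.

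Choose a unit vector $\nu'$ with $|\nu'-\nu|=\alpha$. The function $\phi_\nu^0+(\nu'-\nu)\cdot F$ is pseudoconvex except at $F=-t\nu'$. Each of these two functions is strictly smaller than the other at its own critical point. So when we add the two estimates of Lemma A.2, the terms near the critical points are absorbed, as in [Bu]. Consequently
$$\phi_\nu=\phi_\nu^0+\big((\nu'-\nu)\cdot F\big)_+-\alpha$$
is admissible for $P_1$ and $P_2$. It satisfies $\phi_\nu^0-\alpha\le\phi_\nu\le\phi_\nu^0$.

We have $\phi_\nu+\phi_{-\nu}\le0$ and $\phi_\nu\le\frac12$ on $G$, while $\phi_\nu\le-\frac12$ for $|x|\ge R$. By (5.3),
$$\|e^{\tau\phi_{-\nu}}Eu\|\le C\delta\tau^m\|e^{-\tau\phi_\nu}u\|.$$
On $G'=G\cap\mathbb B(e_3,2)=G\cap\{F_3>\frac14\}$ we have $\phi_\nu\ge\nu\cdot(F-z_0)-4\alpha$. With $O=\{|F-z_0|<\alpha\}$, it follows that
$$\|Eu\|_O\le C\delta\tau^m\|e^{-\tau(\phi_\nu-5\alpha)}u\|.$$

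**Splitting.** Apply Lemma 5.2 to $u\mapsto\delta^{-1}\langle Eu,v\rangle$, for $v$ in the unit ball of $L^2(O)$. Take the weights $\phi_\nu-5\alpha$, the radii $r=10\alpha$ and $r'=11\alpha$, and $\mathbb B''=\mathbb B(e_3,\frac32)$. Each $O_\nu$ reaches the outer boundary because $r<\frac14$.

By Lemma 5.1 the splitting is unique. It therefore defines an operator $\mathcal T$ with $\|\mathcal Tu\|_O\le C\delta\|u\|_K$.

For $v\in C_0^\infty(O)$, the functional $\langle\mathcal Tu,P_2v\rangle-\langle qu,v\rangle$ is carried by $K$. By (5.3) it is also carried by $G\setminus\mathbb B''$. Hence it vanishes, and $P_2\mathcal Tu=qu$ on $O$.

**Gluing.** Return to the shell. Suppose that the sets $O$ for two choices of $(y_0,\alpha)$ have a common point $y$. Near $y$, both operators $\mathcal T$ are carried by $\mathbb B(y,d(y)/2)$. Both differ from $E_2$ by maps carried by $\Omega\setminus\mathbb B(y,5d(y)/4)$. They agree by Lemma 5.1. Taking $\alpha$ small gives (5.2). ∎

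Let $r(y)$ be the infimum of the radii $r$ such that $u\mapsto\mathcal Tu|_O$ is carried by $\mathbb B(y,r)$ for some neighbourhood $O$ of $y$. This function is upper semicontinuous, and $r=o(d)$ by (5.2). By the density in Lemma 5.1, $\mathcal Tu$ is defined near $y$ for every solution $u$ on a ball about $y$ of radius greater than $r(y)$.

### 5.3. Shrinking the carriers

Let $b_0$ be smooth, nondecreasing and log-concave, equal to $0$ on $(-\infty,\frac14]$ and to $1$ on $[\frac12,\infty)$. For $0<s\le1$, let $b_s$ be its convolution with the Gaussian of variance $s$. Then $b_s$ is positive and increasing, and it is log-concave by [Pr]. Its derivatives are bounded uniformly in $s$, and $b_s\ge\frac12$ on $[\frac12,\infty)$.

On $\{0<d\le d_1\}$, with $d_1<\frac12$, put
$$b=b_s(d/d_1),\qquad\psi=\psi_s=\varepsilon\,d\,b^3,\qquad g=-\log\psi,\qquad\Lambda=(db)^{-1},\qquad e=y/|y|.$$
With an absolute constant $C$,
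$$\begin{gathered}\nabla g=|\nabla g|\,e,\qquad|\nabla g|\ge d^{-1},\qquad g''\ge d^{-2}e\otimes e,\\ |\nabla^jg|\le C\Lambda^j\quad(1\le j\le4),\qquad\psi\Lambda=\varepsilon b^2,\qquad\psi\Lambda^3=\varepsilon d^{-2}.\end{gathered}\tag{5.4}$$
We fix $\varepsilon$ small, depending only on the bounds in (2.1). We then fix $d_1$ so small that $r<\varepsilon b_1(0)^3d/16$ for $d\le d_1$.

**Lemma 5.4.** *For every $s\in(0,1]$, we have $r<\psi_s$ on $\{0<d\le d_1\}$.*

*Proof.* The inequality holds for $s=1$, and it holds for all $s$ when $d\ge d_1/2$. It also holds near $d=0$, locally uniformly in $s$. If it fails, take the largest $s$ for which it does. Then $r\le\psi$, with equality at an interior point $y_0$.

Put $a=\frac12\nabla g(y_0)$. For $z=y-y_0$, set
$$\varrho=1-2a\cdot z+|a|^2|z|^2,\qquad F(y)=\frac{z-a|z|^2}{\varrho}.$$
The Möbius map $F$ sends $\mathbb B(y,\psi(y))$ onto a ball with support function
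$$H_\nu(y)=\frac{\nu\cdot(z-a|z|^2+a\psi^2)+\psi}{\varrho-|a|^2\psi^2}.$$
At $y_0$, the derivatives of order $j\le2$ of $H_\nu-\nu\cdot F-\psi/\varrho$ are $O(\psi^2\Lambda^{j+1})$. The two main terms behave there as follows.

- The function $\nu\cdot F$ has gradient $\nu$. Its Hessian is $O(\Lambda)$ and has zero trace on planes containing $\nu$.
- The function $\psi/\varrho$ has zero gradient and Hessian $\psi(-g''+4a\otimes a-2|a|^2I)$. On a plane with unit normal $\mathbf n$, its trace is
$$-\psi\big(\mathrm{tr}_{\mathbf n^\perp}g''+(\mathbf n\cdot\nabla g)^2\big)\le-\psi d^{-2}.$$

So the trace of $H_\nu''$ on any plane containing $\nabla H_\nu$ is at most
$$-\psi d^{-2}+C\psi^2\Lambda^3=-\psi d^{-2}(1-C\varepsilon)<0.$$
Thus $-H_\nu$ is pseudoconvex at $y_0$.

Let $\mathbb B(z_0,\rho)$ be the image of $\mathbb B(y_0,\psi(y_0))$, and let $G=F^{-1}(\mathbb B(z_0,2\rho))$. For $u\in\mathcal S(G)$, the spinor $u'=u-\mathcal Tu$ solves $P_2u'=0$ on a small ball $U$ about $y_0$. Since $r\le\psi$, a finite covering gives, for each $\eta>0$,
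$$\|e^{-\tau H_\nu}u'\|_U\le C_\eta e^{\eta\tau}\|e^{-\tau\nu\cdot F}u\|_G.$$

Apply Lemma A.2 to a cutoff of $u'$, with the weight $-H_\nu-\eta_0|y-y_0|^2$ and with $\eta_0$ and $U$ small. The cutoff error is exponentially small. We obtain a neighbourhood $O$ of $y_0$ and a number $\eta>0$ such that
$$\|u'\|_O\le Ce^{\tau(\rho-3\eta)}\|e^{-\tau\nu\cdot(F-z_0)}u\|_G .$$
Such a bound persists for nearby $\nu$ with a smaller $\eta$. So $O$ and $\eta$ can be chosen independent of $\nu$.

Now apply Lemma 5.2 with $\mathbb B''\supset\bar G$, the radii $\rho-\eta$ and $\rho-\eta/2$, and the pseudoconvex weights
$$\nu\cdot(F-z_0)-\rho+2\eta+\eta_1|F-z_0|^2,$$
where $\eta_1>0$ is small. It shows that $u\mapsto u'|_O$ is carried by a compact subset of $\mathbb B(y_0,\psi(y_0))$. This contradicts $r(y_0)=\psi(y_0)$. ∎

### 5.4. Densities on spheres

Write
$$(D-V_1)(D+V_1)=-\Delta+Q_1,\qquad(D+V_2)(D-V_2)=-\Delta+Q_2 .$$
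The matrices $Q_j$ are $C^1$ and $O(d^{-2})$. If $\Delta\varphi=Q_1\varphi$, then $u=(D+V_1)\varphi$ solves $P_1u=0$, and
$$(-\Delta+Q_2)\mathcal Tu=\big((V_1+V_2)q+[D,q]\big)u.\tag{5.5}$$
The coefficient on the right is $C^1$ and $O(d^{-1})$.

Let $\mathcal H$ be the space of $\mathbb C^2$-valued harmonic functions of $z$ in the unit ball, with norm
$$|h|^2=\langle(2N+1)h,h\rangle_{L^2(\mathbb S^2)},\qquad N=z\cdot\partial_z.$$
We identify it with $H^{1/2}(\mathbb S^2)$. A subscript $n$ denotes the component of degree $n$. The adjoint of $p_j=\partial_{z_j}$ is $Z_j=z_j(2N+1)-|z|^2p_j$, and $\sum Z_j^2=0$.

The Dirichlet problem for $-\Delta+Q_1$ on $\mathbb B_y=\mathbb B(y,\psi(y))$ is uniquely solvable, because $\psi^2|Q_1|\le C\varepsilon^2$. For a solution $\varphi$, let $h(\cdot,y)$ be the harmonic function on $\mathbb B_y$ with the same boundary values. Put $\mathsf h(y)=h(y+\psi\,\cdot\,,y)\in\mathcal H$. By Lemma 5.4, there is a unique density $k(y)=k_s(y)$ such that
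$$\mathcal T(D+V_1)\varphi\,(y)=\langle\mathsf h(y),k(y)\rangle.\tag{5.6}$$
Here $k(y)$ is a pair of elements of $\mathcal H$, one for each component of the left side. Operators act componentwise.

**Lemma 5.5.** *The function $N^ik$ is of class $C^j$ for $i+j\le2$. The quantity $|(N+1)k|+\psi|\nabla k|$ is bounded on $\{0<d\le d_1\}$ for each $s$. On $\{d_1/2\le d\le d_1\}$ the bound is uniform in $s$.*

*Proof.* By (5.5) and Schauder estimates, $\varphi\mapsto\mathcal T(D+V_1)\varphi$ is bounded from the $L^2$ solutions on a compact subball of $\mathbb B_y$ into $C^{2,1/2}$ near $y$.

We compose this map with the Dirichlet solution operator of $-\Delta_z+\psi^2Q_1(y+\psi z)$. The potential is $C^j$ in $y$ as a multiplier from $H^1$ to $H^{1-j}$, for $j\le2$. By elliptic regularity and transposition, the solution operator is $C^j$ from $H^{1/2-i}(\mathbb S^2)$ to $H^{3-j}_{\rm loc}$ for $i+j\le2$. This gives the first assertion.

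For $i+j\le1$, the bounds involve only the suprema of $Q_1$, $Q_2$ and the coefficient in (5.5). Indeed, $\nabla Q_1$ maps $H^1$ to $H^{-1}$ with norm $O(\sup|Q_1|)$. Near $d=0$, rescaling (5.2) then gives the bound $C_sd/\psi$, which is bounded for fixed $s$. For $d\ge d_1/2$, we have $\psi\geq\varepsilon d/8>2r$, and all bounds are uniform in $s$. ∎

We write $g_j=\partial_jg$ and define
$$\mathsf d_j=\partial_j-g_j\big(N-\tfrac34\big),\qquad\mathcal M=\sum_jZ_j\mathsf d_j+\frac\psi2\sum_j\mathsf d_j^2 .$$

**Lemma 5.6.** *The function $v=\psi^{3/4}k$ satisfies, with $C$ independent of $s$ and $\varepsilon$,*
$$|\mathcal Mv|\le C\psi d^{-2}\big(|(N+1)v|+\psi|\nabla v|\big)+C\psi^{3/4}d^{-1},\qquad|v_0|\le C\psi d^{-1}|v|.\tag{5.7}$$

*Proof.* Take $\varphi$ defined near $\bar{\mathbb B}_y$. The resulting $\mathsf h(y)$ are dense in $\mathcal H$, as one sees by solving on slightly larger balls. Put
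$$\mathcal D_j=\partial_j-e^gp_j+g_jN,\qquad\mathcal A_j=\partial_j+e^gZ_j-g_jN .$$
Then $\mathcal D_j\mathsf h$ is the rescaling of $\partial_{y_j}h$, and
$$\Delta\langle\mathsf h,k\rangle=\sum_j\Big(\langle\mathcal D_j^2\mathsf h,k\rangle+2\langle\mathcal D_j\mathsf h,\mathcal A_jk\rangle+\langle\mathsf h,\mathcal A_j^2k\rangle\Big).\tag{5.8}$$

The function $w=\varphi-h$ solves $\Delta_xw=Q_1\varphi$ and vanishes on $|x-y|=\psi(y)$. Its normal derivative $w_\nu$, viewed on the unit sphere, has $H^{1/2}$ norm at most $C\psi d^{-2}|\mathsf h|$.

Let $\nu=(x-y)/|x-y|$ and $m=\nu+\nabla\psi$. The fields $\partial_{y_j}+m_j\,\nu\cdot\nabla_x$ are tangent to $|x-y|=\psi(y)$. Applying them once and twice to $w=0$, we find on $\partial\mathbb B_y$ that $\nabla_yh=m\,w_\nu$ and
$$\Delta_yh=-2m\cdot\partial_\nu\nabla_yh+|m|^2\Big(Q_1\varphi-\frac2\psi w_\nu\Big)+\Big(\Delta\psi-\frac2\psi\Big)w_\nu .$$
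Since $\nabla_yh$ is harmonic in $x$, the derivative $\partial_\nu$ acts on it as $N/\psi$. Therefore
$$|\mathcal D_j\mathsf h|\le C\psi d^{-2}|\mathsf h|,\qquad\Big|(N+1)^{-1}\sum\mathcal D_j^2\mathsf h\Big|\le Cd^{-2}|\mathsf h|.$$

By (5.5), the left side of (5.8) is at most $C(d^{-2}|k|+d^{-1}\psi^{-1})|\mathsf h|$. Hence
$$\Big|\sum\mathcal A_j^2k\Big|\le Cd^{-2}\big(|(N+1)k|+\psi|\nabla k|\big)+Cd^{-1}\psi^{-1}.$$
The operators $\mathsf d_i$ and $e^gZ_j$ commute, and $\sum Z_j^2=0$. Thus $\mathcal Mv=\frac12\psi^{7/4}\sum\mathcal A_j^2k$, which gives the first estimate.

For the second, let $\xi\in\mathbb C^2$. A Neumann series based on the fundamental solution of $D$ solves $(D+V_1)\varphi=0$ on $\mathbb B(y,2\psi)$, with $|\mathsf h-\xi|\le C\psi d^{-1}|\xi|$. For this $\varphi$, (5.6) gives $\langle\mathsf h,k\rangle=0$. So $|k_0|\le C\psi d^{-1}|k|$. ∎

**End of the proof of Proposition 4.1.** Apply Lemma B.1 to $\chi v$. Here $\chi(d)$ is a cutoff supported in $(\eta,d_1)$ and equal to $1$ on $[2\eta,d_1/2]$. We estimate the right side of (B.1) using (5.4), (5.7) and Lemma 5.5.

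- The terms of (5.7) that are linear in $v$, together with $\|\Lambda\chi v_0\|^2$, contribute at most $C\varepsilon^2\int b^2\mathcal N(\chi v)$, up to cutoff errors. They are absorbed.
- The source contributes at most $C\int d^{-1/2}$, uniformly in $s$.
- The cutoff errors where $d\ge d_1/2$ are bounded uniformly in $s$.
- The cutoff errors where $d\le2\eta$ are at most $C_s\eta^{1/2}$.

Letting $\eta\to0$, we obtain
$$\int_{d<d_1/4}\psi_s^{3/2}|k_s|^2\le C,\qquad0<s\le1.\tag{5.9}$$

Fix $u\in\mathcal S(\Omega)$ and a compact set $K\subset\{0<d<d_1/4\}$. For $y\in K$, the same Neumann series solves $(D+V_1)\varphi=u$ on $\mathbb B(y,2\psi_s)$ with $|\mathsf h|\le C\psi_s$. By (5.6) and (5.9),
$$\|\mathcal Tu\|_K\le C\|\psi_sk_s\|_K\le C\sup_K\psi_s^{1/4}\longrightarrow0\qquad(s\to0).$$
Hence $qu=P_2\mathcal Tu=0$ for $d<d_1/4$. By Lemma 5.1, $\mathcal S(\Omega)$ contains a non-zero element, and such an element vanishes on no open set. So $q=0$ for $d<d_1/4$. ∎

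## 6. An inverse uniqueness result for perturbed Reissner–Nordström–de Sitter black holes

Let $\mathsf F(r)>0$ be the metric function of such a black hole between its simple horizons $r_-<r_+$. Consider the static metric
$$e^{-2U}\mathsf F\,dt^2-\mathsf F^{-1}dr^2-r^2d\omega^2,$$
where $U$ is a smooth real function on $[r_-,r_+]\times\mathbb S^2$ that vanishes on both horizons.

By conformal invariance, its massless Dirac equation is (1.2) with
$$X(r)=\int_{r_-}^r\frac{d\rho}{\rho\sqrt{\mathsf F(\rho)}},\qquad\tilde c=\frac{e^Ur}{\sqrt{\mathsf F}} .$$
This is a CCAHM, and for $U=0$ it is the SSAHM of [DGN, Section 5]. Use the same Regge–Wheeler coordinate for both, and call the reflection operators $L_U$ and $L_0$. Theorem 1.2 gives the following result.

**Corollary 6.1.** *Let $\lambda\ne0$ and $r_-<r_0<r_+$. Then $U=0$ for $r\le r_0$ if and only if $\|\pi_m(L_U-L_0)\pi_n\|=O(e^{-(m+n)X(r_0)})$.*

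## Appendix A. Carleman estimates up to the conformal boundary

Let $G\subset\mathbb R^3_+$ be bounded and open, and let $P=D-V$, with $V$ real and $V-\mu/x_3\in W^{1,\infty}(G)$. The case $\mu=0$ covers interior domains.

**Lemma A.1.** *Let $M\ge0$, $\eta>0$ and $w=(x_3+\eta)^{-M}$. For $u\in H_0^1(\mathbb R^3_+)$,*
$$\|wu/x_3\|+\|w\nabla u\|\le C_M\|w(D-\mu/x_3)u\|,$$
*with $C_M$ independent of $\eta$.*

*Proof.* Take the Fourier transform in $(x_1,x_2)$, with dual variable $\xi$. Write $t=x_3$ and $h=(D-\mu/t)u$. Since $\mu$ is real, $\partial_t|u|\le|\xi||u|+|h|$.

On $I=(0,2K/|\xi|)$ this gives $w|u|\le e^{2K}\int_0^tw|h|$. By Hardy's inequality, $\|wu/t\|_I\le C_K\|wh\|$.

Let $\chi$ vanish for $t\le K/|\xi|$ and equal $1$ off $I$. The free estimate gives
$$|\xi|\|w\chi u\|\le\|D(w\chi u)\|\le\|wh\|+\frac{|\mu|+M}K|\xi|\|w\chi u\|+C\|wu/t\|_I.$$
For large $K$ we thus control $|\xi|\|wu\|$ and $\|wu/t\|$. The equation then controls $\partial_tu$. ∎

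A smooth function $\phi$ is *pseudoconvex* at a point if $\nabla\phi\neq0$ and $\phi''$ has positive trace on every plane containing $\nabla\phi$. This is Hörmander's condition [Hö]. It is conformally invariant, because a conformal change modifies the Hessian by a tensor with zero trace on these planes.

**Lemma A.2.** *Let $\phi$ be smooth near $\bar G$ and pseudoconvex on $\bar G\setminus O$, where $O$ is open and possibly empty. For $u\in H_0^1(G)$ and large $\tau$,*
$$\|e^{\tau\phi}(|u|+|\nabla u|)\|\le C\tau^m\Big(\|e^{\tau\phi}Pu\|+\|e^{\tau\phi}(|u|+|\nabla u|)\|_O\Big).$$
*The constants are uniform when $V-\mu/x_3$ stays bounded in $W^{1,\infty}$.*

*Proof.* **Step 1: the Laplacian.** Choose $O'\Subset O$ containing the points of $\bar G$ where pseudoconvexity fails. Let $\Phi=\tau\phi-M\log x_3$ with $M\geq1$. Let $v$ be smooth, with compact support in $\mathbb R^3_+$ close to $\bar G$. We claim that for large $\tau$,
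$$M\|v/x_3^2\|^2+c_1\tau^3\|v\|^2\le2\|e^\Phi\Delta e^{-\Phi}v\|^2+C\tau^3\|v\|^2_{H^1(O')}.\tag{A.1}$$

Put $S=\Delta+|\nabla\Phi|^2$ and $S'=-2\nabla\Phi\cdot\nabla-\Delta\Phi$. Then $\|e^\Phi\Delta e^{-\Phi}v\|^2=\|Sv\|^2+\|S'v\|^2+I(\Phi)$, where
$$I(\Phi)=\int4\Phi''(\nabla v,\overline{\nabla v})+\big(4\Phi''(\nabla\Phi,\nabla\Phi)-\Delta^2\Phi\big)|v|^2 .$$

By pseudoconvexity and a partition of unity, there is a smooth function $l$ such that, off $O'$,
$$\phi''+l\,\mathrm{Id}+C\nabla\phi\otimes\nabla\phi>0,\qquad\phi''(\nabla\phi,\nabla\phi)-l|\nabla\phi|^2>0.$$
Let $S_0,S_0'$ be the operators for $M=0$. Adding and subtracting $4\tau\,\mathrm{Re}\langle S_0v,lv\rangle$ gives the classical bound
$$c_1\tau^3\|v\|^2\le I(\tau\phi)+C\tau^{-1}\big(\|S_0v\|^2+\|S_0'v\|^2\big)+C\tau^3\|v\|^2_{H^1(O')} .$$

Hardy's inequality $\|\partial_3v/x_3\|^2\ge\frac94\|v/x_3^2\|^2$ gives
$$I(\Phi)-I(\tau\phi)\ge M\|\partial_3v/x_3\|^2+\tfrac34M\|v/x_3^2\|^2-C_M\int\Big(\frac{\tau^2}{x_3}+\frac\tau{x_3^2}\Big)|v|^2 .$$
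Replacing $S_0,S_0'$ by $S,S'$ costs at most
$$C_M\tau^{-1}\big(\|\partial_3v/x_3\|^2+\|v/x_3^2\|^2\big)+C_M\tau\|v/x_3\|^2.$$
Finally, $\tau^2/x_3+\tau/x_3^2\le C\tau^{-1/4}(\tau^3+x_3^{-4})$. All the errors are therefore absorbed, and (A.1) follows.

**Step 2: the boundary layer.** By density, take $u\in C_0^\infty(G)$. Put $\mathsf f=\|e^{\tau\phi}Pu\|$ and $\mathsf u=\|e^{\tau\phi}u\|$. Lemma A.1 with exponent $0$ gives
$$\|e^{\tau\phi}(|u|/x_3+|\nabla u|)\|\le C(\mathsf f+\tau\mathsf u).\tag{A.2}$$

Let $\theta$ equal $1$ on $[0,1]$ and vanish beyond $2$. Apply Lemma A.1 to $\theta(\tau^2x_3)e^{\tau\phi}u$, with $\eta=\tau^{-3}$ and any exponent $M'$. The terms of size $\tau$ are absorbed, since $\tau\le2/(\tau x_3)$ on the support. We get
$$\|e^{\tau\phi}(|u|+|\nabla u|)\|_{\{x_3<2\tau^{-3}\}}\le C(\mathsf f+\tau^{2-M'}\mathsf u).\tag{A.3}$$

**Step 3: conclusion.** We have $\Delta u=Qu-(D+V)Pu$, with $|Q|\le C_0x_3^{-2}$. Fix $M>16C_0^2$ and $M'=3M+8$. Let $u'=(1-\theta(\tau^3x_3))u$, and let $u''$ be its mollification at scale $\tau^{-3M-7}$.

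On the supports, $e^\Phi\le C\tau^{3M}e^{\tau\phi}$, and $e^\Phi$ varies by a factor at most $2$ at the mollification scale. By (A.2),
$$\|e^\Phi(u'-u'')/x_3^2\|\le C(\mathsf f+\mathsf u).$$
We estimate the cutoff errors by (A.3), and we move the derivative of $Pu$ onto the mollifier. This gives
$$\|e^\Phi\Delta u''\|\le2C_0\|e^\Phi u''/x_3^2\|+C\tau^m\mathsf f+C\mathsf u .$$

Now apply (A.1) to $v=e^\Phi u''$. The first term above is absorbed by the choice of $M$. By (A.2) and (A.3), we also have $\mathsf u\le C\|v\|+C\mathsf f$, so the last term is absorbed for large $\tau$. This bounds $\mathsf u$ as required, and (A.2) bounds the gradient. ∎

**Corollary A.3.** *A solution of $Pu=0$ on a connected open set vanishes identically if it is $H^1$, with zero trace, near a smooth boundary point.*

*Proof.* At a point of $\{x_3=0\}$, say the origin, use the weight $|x+e_3|^{-2}$. It is pseudoconvex, being the pull-back of $|z|^2$ by an inversion. It has a strict maximum on $\overline{\mathbb R^3_+}$ at $0$. Apply Lemma A.2 to a cutoff of $u$ and let $\tau\to\infty$. This gives $u=0$ near $0$.

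At any other boundary point, extend $u$ by zero. In both cases, classical unique continuation for $-\Delta+Q$ completes the proof. ∎

## Appendix B. The estimate for the densities

We keep the notation of Sections 5.3 and 5.4, and put
$$\mathcal N(v)=\sum_{n\ge0}(n+1)\big(|\nabla v_n|^2+(n+1)^2\Lambda^2|v_n|^2\big).$$
The computation below is a weighted identity of Pestov type; compare [PSU] and [O1].

**Lemma B.1.** *There are absolute constants $c_1,C>0$ such that, for small $\varepsilon$,*
$$c_1\int b^2\mathcal N(v)\le\|\mathcal Mv\|^2+C\|\Lambda v_0\|^2\tag{B.1}$$
*whenever $v$ has compact support in $\{0<d<d_1\}$ and $N^i\nabla^jv\in L^2$ for $i+j\le2$.*

*Proof.* By density, assume that $v$ is smooth and has finitely many components $v_n$. Put
$$M_1=\sum Z_j\mathsf d_j,\qquad M_1'=\sum p_j\mathsf d_j^*,\qquad M_2=\frac\psi2\sum\mathsf d_j^2.$$
We bound $\|\mathcal Mv\|^2-\|(M_1'+M_2^*)v\|^2$ from below.

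**The main term.** Let $v$ have degree $n$, and put $\mathsf n=n-\frac34$. We have
$$[p_l,Z_j]=(2N+1)\delta_{jl}+2R_{jl},\qquad R_{jl}=z_jp_l-z_lp_j,\qquad[\mathsf d_l^*,\mathsf d_j]=2\mathsf n\,g_{jl}.$$
The $R_{jl}$ are skew-adjoint, and $\int\sum\langle R_{jl}\partial_jv,\partial_lv\rangle=0$. Commute $p_l$ with $Z_j$, and then $\mathsf d_l^*$ with $\mathsf d_j$. This gives $\|M_1v\|^2-\|M_1'v\|^2=\int I$, where
$$\begin{aligned}I={}&(2n+1)\big(|\nabla v|^2+\mathsf n^2|\nabla g|^2|v|^2+\mathsf n\,\Delta g\,|v|^2\big)\\&-4\mathsf n\,\mathrm{Re}\sum_{j,l}\langle g_jR_{jl}v,\partial_lv\rangle+2\mathsf n\sum_{j,l}g_{jl}\langle p_jv,p_lv\rangle .\end{aligned}$$

Expand $v$ in spherical harmonics about the axis $e$. On the harmonic of azimuthal number $m$, we have $|e\cdot p\,v|^2=(n^2-m^2)|v|^2$. Hence
$$|e\cdot p\,v|\le n|v|,\qquad\sum_l\Big|\sum_je_jR_{jl}v\Big|^2=n|v|^2+|e\cdot p\,v|^2 .$$

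Let $n\ge1$, so that $\mathsf n\geq n/4$. Complete the square in $\nabla v$ and use (5.4). We obtain
$$I\ge\frac{4\mathsf n^2}{(2n+1)d^2}\big(n^2|v|^2-|e\cdot p\,v|^2\big)+\frac{2\mathsf n}{d^2}|e\cdot p\,v|^2\ge c_2n^3d^{-2}|v|^2 .$$
We also have $I\ge n|\nabla v|^2-Cn^3\Lambda^2|v|^2$. Take a convex combination of the two bounds, giving the second a weight equal to a small multiple of $b^2$. Since $b^2\Lambda^2=d^{-2}$, this yields $I\ge c_3b^2\mathcal N(v)$.

For $n=0$, we have $I\ge|\nabla v|^2-C\Lambda^2|v|^2$. The operators $M_1$ and $M_1'$ shift the degree by one, so we may sum over $n$:
$$\|M_1v\|^2-\|M_1'v\|^2\ge c_3\int b^2\mathcal N(v)-C\|\Lambda v_0\|^2 .$$

**The remaining terms.** These are
$$2\,\mathrm{Re}\langle(M_1^*M_2-M_2M_1')v,v\rangle+\langle[M_2^*,M_2]v,v\rangle .$$
Write $G_l$ for any product of derivatives of $g$ of total order $l$, so that $|G_l|\le C\Lambda^l$.

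Since $M_1^*=M_1'+\nabla g\cdot p$, the terms of top degree in $(\partial,N)$ cancel in the first operator. It is a linear combination of terms
$$\psi\,G_{3-|\gamma|}\,N^ip_j\partial^\gamma,\qquad i+|\gamma|\le2 .$$
Since $M_2-M_2^*$ has order one in $y$, the second operator is a linear combination of terms
$$\psi^2G_{4-|\gamma|}\,N^i\partial^\gamma,\qquad|\gamma|\le2,\quad i+|\gamma|\le3 .$$
Integrate by parts once when $|\gamma|=2$, and use $|p_jv_n|\le n|v_n|$. All these contributions are bounded by
$$C\int\psi\Lambda\,\mathcal N(v)=C\varepsilon\int b^2\mathcal N(v).$$
For small $\varepsilon$ they are absorbed by the main term. ∎
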